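\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}

\title{Small Minors in Graphs That Are Far From Being Minor Free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is well known that one can delete a small fraction of the vertices of any $n$-vertex graph so that every two vertices which remain connected are at distance $O(\log n)$. We prove a lemma extending this fact from one path to any fixed number of disjoint paths.

Shapira and Sudakov conjectured that if $\epsilon n$ edges must be deleted from an $n$-vertex graph in order to destroy all its $K_t$-minors, then one of these minors has order $O_{\epsilon,t}(\log n)$. We use the lemma to prove this conjecture, as well as their two conjectures on topological minors. For minors we also find the correct dependence on $\epsilon$ and $t$: if $n$ is large and an $\epsilon$-fraction of the edges must be deleted, then there is a $K_t$-minor of order $O(\frac{t^2}{\epsilon}\log n)$, which is tight up to an absolute constant. These results strengthen the theorems of Shapira and Sudakov and of Montgomery on small minors above the extremal edge density.
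\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Graph minors and the main results}

Graphs in this paper are finite and simple, and $\log$ denotes the logarithm to base $2$. We write $d(G)=|E(G)|/|V(G)|$. Throughout, $H$ is a graph with $h\geq 1$ edges and no isolated vertices. An {\em $H$-minor} in $G$ is a family of disjoint connected vertex sets, called {\em branch sets}, one for each vertex of $H$, such that the sets of adjacent vertices of $H$ are joined by an edge. A {\em topological $H$-minor} is a subgraph which is a subdivision of $H$. In both cases the {\em order} is the number of vertices of $G$ that are used.

For $t\geq 3$, let $c(t)$ be the least $c$ such that $d(G)\geq c$ forces a $K_t$-minor. Kostochka \cite{K} and Thomason \cite{T} showed that $c(t)=\Theta(t\sqrt{\log t})$. Fiorini, Joret, Theis and Wood \cite{FJTW} asked whether every $n$-vertex graph with $d(G)\geq c(t)+\epsilon$ has a $K_t$-minor of order $O_{\epsilon,t}(\log n)$. For large $n$, Shapira and Sudakov \cite{SS} found one of order $O(\frac{c(t)t^2}{\epsilon}\log n\log\log n)$. Montgomery \cite{Mo} then answered the question, with a proof that gives order $O(\frac{c(t)t^3}{\epsilon}\log n)$. See \cite{Mo2} for a recent survey.

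An $n$-vertex graph is {\em $\epsilon$-far} from a property if at least $\epsilon n$ edges must be deleted from it to obtain a graph with that property. If $d(G)\geq c(t)+\epsilon$ then $G$ is $\epsilon$-far from being $K_t$-minor free. The latter condition is much weaker, since it can hold for graphs of maximum degree $3$, whatever the value of $t$. Shapira and Sudakov \cite[Section 5]{SS} conjectured that it still forces a $K_t$-minor of order $O_{\epsilon,t}(\log n)$, and remarked that they could not prove this even with an additional power of $\log\log n$. As far as we know, the conjecture has remained open. (Related work on distributed property testing, see \cite{CL} and its references, bounds the time needed to detect a minor rather than its order.) Our main result proves the conjecture.

\begin{theo}\label{theomain}
Let $t\geq 3$, $0<\epsilon\leq c(t)$ and $n\geq n_0(\epsilon,t)$. Every $n$-vertex graph $G$ which is $\epsilon$-far from being $K_t$-minor free has a $K_t$-minor of order at most
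$$
1400\,\frac{c(t)t^2}{\epsilon}\log n\;.
$$
In particular, this holds whenever $d(G)\geq c(t)+\epsilon$.
\end{theo}

Thus even under the original density hypothesis we gain a factor of $\log\log n$ over \cite{SS} and a factor of $t$ over \cite{Mo}. The factor $c(t)$ appears only because deleted edges are counted against $n$ rather than against $|E(G)|$. To state the underlying result, call a random set $X\subseteq V(G)$ {\em $\epsilon$-thin} if $\Pr[v\in X]\leq\epsilon$ for every vertex $v$. Whenever we say that a random set has some further property, we mean that each of its outcomes has it.

\begin{theo}\label{theothin}
Let $0<\epsilon\leq 1$ and $n\geq n_1(\epsilon,H)$. Every $n$-vertex graph $G$ has either an $H$-minor of order at most $400\frac{h}{\epsilon}\log n$, or an $\epsilon$-thin set $X$ such that $G-X$ has no $H$-minor.
\end{theo}

In the second case, taking expectations shows that all $H$-minors can be destroyed by deleting at most $\epsilon n$ vertices, or by deleting at most $2\epsilon|E(G)|$ edges. For complete graphs, Theorem \ref{theothin} is best possible up to the constant $400$, and Theorem \ref{theomain} is best possible up to a factor of $O(\sqrt{\log t})$.

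\begin{theo}\label{theolower}
For every $t\geq 3$ and $0<\epsilon\leq 10^{-3}$ there are arbitrarily large $n$-vertex graphs of each of the following two kinds, where the implied constants are absolute.
\begin{enumerate}
\item More than $2\epsilon|E(G)|$ edges must be deleted to make $G$ $K_t$-minor free, and every $K_t$-minor has order $\Omega(\frac{t^2}{\epsilon}\log n)$.
\item $G$ is $\epsilon$-far from being $K_t$-minor free, and every $K_t$-minor has order $\Omega(\frac{t^3}{\epsilon}\log n)$.
\end{enumerate}
\end{theo}

Let $c'(t)$ be the supremum of $d(G)$ over graphs with no topological $K_t$-minor. It is finite by a theorem of Mader \cite{Ma}. Shapira and Sudakov also conjectured that $d(G)\geq c'(t)+\epsilon$ forces a topological $K_t$-minor of logarithmic order, and more generally that being $\epsilon$-far from having no such minor does. Montgomery \cite{Mo} obtained this conclusion when $d(G)\geq(1+\epsilon)c'(t)$ and $t$ is large in terms of $\epsilon$, and left the additive statement open. We prove both conjectures, though without the optimal constant.

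\begin{theo}\label{theotop}
For every $H$ and $\epsilon>0$ there is $C=C(\epsilon,H)$ such that every $n$-vertex graph which is $\epsilon$-far from having no topological $H$-minor contains one of order at most $C\log n$. In particular, for every $t\geq3$, if $d(G)\geq c'(t)+\epsilon$ then $G$ has a topological $K_t$-minor of order $O_{\epsilon,t}(\log n)$.
\end{theo}

\subsection{Disjoint paths, proof overview and the key lemma}

The proofs in \cite{SS,Mo} pass to an expanding subgraph of almost the same density and build a minor there. We do not use expanders. Instead, we delete a thin set of vertices and show that any minor which survives can be shortened.

A {\em $k$-linkage} is a family of at most $k$ vertex-disjoint paths, where a single vertex counts as a path. Two linkages are {\em equivalent} if their paths join the same pairs of ends. We will need a bound which depends on a parameter that can be much smaller than $n$.

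\begin{definition}[Ranking, Treedepth]
A {\em $d$-ranking} of a set $Y\subseteq V(G)$ is a colouring of $Y$ by $1,\ldots,d$ such that every path of $G$ between two distinct vertices of the same colour contains a vertex of smaller colour. The {\em treedepth} $\td(G)$ is the least $d$ for which $V(G)$ has a $d$-ranking.
\end{definition}

Any set of at most $d$ vertices has a $d$-ranking, so $\td(G)\leq|V(G)|$. Treedepth does not increase when passing to a subgraph. Also, for every $Y\subseteq V(G)$, we have $\td(G)\leq|Y|+\max_C\td(C)$, where $C$ ranges over the components of $G-Y$.

\begin{lemma}[Key Lemma]\label{key}
For every $k\geq1$ and $0<\epsilon\leq1$ there is $C=C(k,\epsilon)$ with the following property. Every graph $G$ of treedepth at most $d$, where $d\geq2$, has an $\epsilon$-thin set $X$ such that each $k$-linkage in $G-X$ is equivalent to a linkage in $G$ with at most $C\log d$ vertices.
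\end{lemma}

The new linkage is allowed to use vertices of $X$. For $k=1$ and $d=n$ the lemma is the classical low-diameter decomposition \cite{LS,B}. To prove it in general, we repeatedly cut the graph into pieces of small radius and cut each piece into bands of consecutive distance layers. The ball inside a band is a connected set of small radius which is adjacent to every vertex of the first layer of the band. Once $5k$ such sets have been collected, a theorem of Robertson and Seymour \cite{RS} lets us bypass all but boundedly many of the subpaths adjacent to all of them. The repeated layering goes back to Klein, Plotkin and Rao \cite{KPR}. The way we eliminate one layer at a time is modelled on Dvo\v{r}\'ak's treatment of minor free graphs \cite{Dv} and on the rich models of Dujmovi\'c et al.\ \cite{DH}. Thin sets are studied by Dvo\v{r}\'ak and Sereni \cite{DS}.

Lemma \ref{key} with $d=n$ already yields the three conjectures, with very large constants. To obtain Theorem \ref{theothin}, we show that a graph with no small $H$-minor has a thin set whose removal leaves treedepth polylogarithmic in $n$. The large constant then multiplies only $\log\log n$.

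\subsection{Organization}

Section \ref{sec:key} is devoted to Lemma \ref{key}. Section \ref{sec:weak} derives from it a bound with an unspecified constant, and with it Theorem \ref{theotop}. Theorems \ref{theomain} and \ref{theothin} are proved in Section \ref{sec:main}, and Theorem \ref{theolower} in Section \ref{sec:lower}. We close with open problems in Section \ref{sec:concluding}.

\section{Proof of Key Lemma}\label{sec:key}

We begin with a form of the standard random ball-growing procedure \cite{LS,B}. As in \cite{AG}, what matters is the number of balls that can threaten a given vertex. The radius of a subgraph is always measured inside that subgraph.

\begin{claim}\label{carve}
Suppose $Y\subseteq V(G)$ has a $d$-ranking and $R\geq2$ is an integer. Then $G$ has a $\frac{2\log(dR)}{R}$-thin set $X$ such that every component of $G-X$ which meets $Y$ has radius at most $R$.
\end{claim}

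\paragraph{Proof:} Put $q=\ln(dR)/R$. If $q\geq1$ we may take $X=V(G)$, so assume $q<1$. Starting with $G_1=G$, we perform $d$ rounds. At the start of round $i$ the graph $G_i$ has no vertex of colour less than $i$, so each of its components has at most one vertex $y$ of colour $i$. For each such $y$, independently, let $r=\min\{g,R+1\}$, where $\Pr[g=j]=q(1-q)^{j-1}$ for $j\geq1$. The vertices at distance exactly $r$ from $y$ in $G_i$ are put in $X$, and those at smaller distance form a {\em cluster}. All these vertices are removed to give $G_{i+1}$. In the end every cluster is a component of $G-X$ of radius at most $R$, and the clusters cover $Y\setminus X$.

Fix a vertex $v$ and condition on the first $i-1$ rounds. Then $v$ can join $X$ in round $i$ only if it is at some distance $1\leq j\leq R+1$ in $G_i$ from a vertex of colour $i$. If $j\leq R$ then $\Pr[r=j]=q\Pr[r\geq j]$, and $r\geq j$ is the event that $v$ is removed in this round. If $j=R+1$ then $\Pr[r=j]=(1-q)^R\leq1/(dR)$. Since $v$ is removed at most once, summing over the rounds gives $\Pr[v\in X]\leq q+1/R\leq2\log(dR)/R$. \qed

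\bigskip

For the remainder of this section, fix $k$ and a graph $G$ of treedepth at most $d$, and put $K=5k$. We identify paths and linkages with their vertex sets when convenient.

\begin{definition}[Cost]
For $Y\subseteq V(G)$, let $\cost(Y)$ be the least $b$ with the following property. For every $k$-linkage $\cL$ in $G$ there is a set $D$ of at most $b$ vertices such that $(V(\cL)\setminus Y)\cup D$ contains a linkage equivalent to $\cL$.
\end{definition}

Taking $D=Y$, and applying the definition twice in succession, we get
\begin{equation}\label{eq:subadd}
\cost(Y)\leq|Y|\qquad\mbox{and}\qquad\cost(Y\cup Y')\leq\cost(Y)+\cost(Y')\;.
\end{equation}
Our aim is to find a thin set outside which every path has cost $O(\log d)$.

A {\em separation} of a graph $W$ is a pair $(U,V)$ with $U\cup V=V(W)$ and no edge between $U\setminus V$ and $V\setminus U$. Its order is $|U\cap V|$. We use the following result.

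\begin{lemma}[Robertson and Seymour {\cite[(5.4)]{RS}}]\label{rs}
Let $S$ be a set of vertices in a graph $W$, and let $B_1,\ldots,B_m$ be the branch sets of a $K_m$-minor in $W$, where $m\geq\frac32|S|$. Suppose that no separation $(U,V)$ of order less than $|S|$ has $S\subseteq U$ and $B_i\subseteq V\setminus U$ for some $i$. Then for every partition of $S$ into nonempty sets $S_1,\ldots,S_p$ there are disjoint connected subgraphs $W_1,\ldots,W_p$ of $W$ with $V(W_i)\cap S=S_i$.
\end{lemma}

The point of the next claim is that its bound does not depend on the size of $\cY$.

\begin{claim}\label{reroute}
Let $\rho\geq1$ and let $A_1,\ldots,A_K$ be disjoint vertex sets, each inducing a connected subgraph of radius at most $\rho$. Let $\cY$ be a nonempty family of disjoint connected vertex sets, each of which is disjoint from every $A_i$ and has a neighbour in every $A_i$. Then
$$
\cost\Big(\bigcup\cY\Big)\leq100k^3\rho+10k^2\max_{Y\in\cY}\cost(Y)\;.
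$$
\end{claim}

\paragraph{Proof:} Let $\cL$ be a $k$-linkage in $G$; it may intersect the sets $A_i$. Call a path of $\cL$ {\em busy} if it meets at least $K$ members of $\cY$. Each path of $\cL$ has two {\em tails}, one starting at each end. For a busy path, the tail is the shortest segment starting at that end which meets $K$ members of $\cY$. For any other path, both tails are the whole path. Let $\cY'$ consist of the members of $\cY$ which meet a tail, so that $|\cY'|\leq2kK=10k^2$.

By taking shortest paths from the centre of $A_i$, we find a connected set $T_i\subseteq A_i$ of at most $1+10k^2\rho$ vertices which contains a neighbour of every member of $\cY'$. Let $W$ be the subgraph induced by the tails, the members of $\cY'$ and the sets $T_i$. It suffices to find in $W$ a linkage equivalent to $\cL$. Indeed, such a linkage lies in
$$
\Big(V(\cL)\setminus\bigcup\cY\Big)\cup\bigcup\cY'\cup\bigcup_iT_i\;.
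$$
Here $|\bigcup_iT_i|\leq100k^3\rho$, and by (\ref{eq:subadd}) we can then dispense with $\bigcup\cY'$ at the price of at most $10k^2\max_Y\cost(Y)$ further vertices.

If no path is busy then $\cL$ itself lies in $W$. Otherwise pick distinct $Y_1,\ldots,Y_K\in\cY'$. The sets $B_i=T_i\cup Y_i$ form a $K_K$-minor in $W$. Let $Z$ be the set of ends of $\cL$. Among the separations $(U,V)$ of $W$ such that $Z\subseteq U$ and some $B_i$ lies in $V\setminus U$, choose one of minimum order, and put $S=U\cap V$. Since $|Z|\leq2k<K$, the pair $(Z,V(W))$ is a candidate, and so $|S|\leq2k$. Every $B_j$ and every member of $\cY'$ which misses $S$ lies in $V\setminus U$, because it is connected and is equal or adjacent to $B_i$.

A tail of a busy path starts in $U$ and meets $K>|S|$ members of $\cY'$. Hence it reaches $V\setminus U$, and so it meets $S$. It follows that every path of $\cL$ which misses $S$ is not busy and lies in $U\setminus V$. For each path $Q\in\cL$ which meets $S$, let $x_Q$ and $y_Q$ be its first and last vertices in $S$, possibly equal. The two segments from the ends of $Q$ to $x_Q$ and to $y_Q$ are contained in the tails, and apart from $x_Q$ and $y_Q$ they lie in $U\setminus V$. It remains to join the pairs $x_Q,y_Q$ by disjoint paths in $W[V]$.

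At least $K-2k=3k\geq\frac32|S|$ of the sets $B_j$ miss $S$, and these form a complete minor in $W[V]$. Suppose $(U',V')$ is a separation of $W[V]$ of order less than $|S|$, with $S\subseteq U'$ and one of these sets in $V'\setminus U'$. Then $(U\cup U',V')$ is a separation of $W$ of the same order, contrary to the choice of $(U,V)$. So Lemma \ref{rs} applies to $W[V]$. Partitioning $S$ into the sets $\{x_Q,y_Q\}$ and singletons gives the required paths. \qed

\begin{definition}[Frame]
A {\em $(j,\rho)$-frame} is a sequence $(P;A_1,\ldots,A_j)$ of disjoint vertex sets such that each $G[A_i]$ is connected and has radius at most $\rho$. A path in $G[P]$ is {\em rich} if it has a neighbour in every $A_i$, and {\em poor} otherwise. For a path $Q$ in $G[P]$, let $\pi(Q)$ be the maximum cost of a poor subpath of $Q$, or $0$ if there is none.
\end{definition}

\begin{claim}\label{frames}
For every $0\leq j\leq K$ and $0<\epsilon\leq1$ there is $a=a(k,j,\epsilon)\geq1$ such that the following holds for all $\rho\geq\log d$. For every $(j,\rho)$-frame $(P;A_1,\ldots,A_j)$ there is an $\epsilon$-thin set $X\subseteq P$ such that every path $Q$ in $G[P]-X$ satisfies
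$$
\cost(Q)\leq a\big(\rho+\pi(Q)\big)\;.
$$
\end{claim}

\paragraph{Proof:} We use downward induction on $j$. For $j=K$ take $X=\emptyset$. Given $Q$, repeatedly cut off its shortest rich initial segment, until what is left is poor or empty. Each segment cut off becomes poor or empty when its last vertex is removed, so it has cost at most $1+\pi(Q)$. Applying Claim \ref{reroute} to these segments, and using (\ref{eq:subadd}) and $\rho\geq1$, we get
$$
\cost(Q)\leq100k^3\rho+10k^2(1+\pi(Q))+\pi(Q)\leq110k^3(\rho+\pi(Q))\;.
$$

Now let $j<K$. Put $r=\lceil3/\epsilon\rceil$ and $a'=a(k,j+1,\frac{\epsilon}{3r})$. Choose $b=b(\epsilon)\geq3$ with $(2+2\log b)/b\leq\epsilon/3$, and put $R=\lceil b\log d\rceil$ and $\rho'=(b+1)\rho$. Then $2\log(dR)/R\leq\epsilon/3$ and $R\leq\rho'$. We construct $X=X_1\cup X_2\cup X_3$ in three steps.
\begin{enumerate}
\item Apply Claim \ref{carve} to $G[P]$ with $Y=P$. This gives an $\epsilon/3$-thin set $X_1$ such that every component $C$ of $G[P]-X_1$ has a vertex $z_C$ within distance $R$, in $C$, of all its vertices. The {\em level} of a vertex of $C$ is its distance from $z_C$ in $C$.
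\item Choose a residue modulo $r$ uniformly at random, and let $X_2$ consist of the vertices whose level has this residue.
\item For each component $C$ and each $i\geq1$, let $A_{C,i}$ be the set of vertices of $C$ of level less than $i$, and let $P_{C,i}$ be the set of those with level in $[i,i+r)$. Then
$$
F_{C,i}=(P_{C,i};A_1,\ldots,A_j,A_{C,i})
$$
is a $(j+1,\rho')$-frame. Apply the induction hypothesis to each $F_{C,i}$ with $\frac{\epsilon}{3r}$ in place of $\epsilon$, and let $X_3$ be the union of the resulting sets.
\end{enumerate}
A vertex lies in at most $r$ of the sets $P_{C,i}$. So, given $X_1$, both $X_2$ and $X_3$ are $\epsilon/3$-thin, and hence $X$ is $\epsilon$-thin.

Let $Q$ be a path in $G[P]-X$. It lies in a single component $C$. Suppose first that $z_C\notin Q$. As $Q$ avoids $X_2$, all its levels lie in $[s,s+r)$ for some $s\geq1$. For $s\leq i\leq s+r$, let $g_i$ be the maximum cost of a subpath of $Q$ all of whose levels are at least $i$, or $0$ if there is none. Thus $g_{s+r}=0$ and $\cost(Q)\leq g_s$.

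Let $s\leq i<s+r$, and let $Q'$ be a subpath of $Q$ all of whose levels are at least $i$. Then $Q'$ lies in $P_{C,i}\setminus X_3$. Consider a subpath of $Q'$ which is poor with respect to $F_{C,i}$. Either it is poor with respect to the original frame, and so has cost at most $\pi(Q)$, or it has no neighbour in $A_{C,i}$. In the latter case it has no vertex of level $i$, and so has cost at most $g_{i+1}$. The induction hypothesis therefore gives
$$
g_i\leq a'\big(\rho'+\pi(Q)+g_{i+1}\big)\;.
$$
Iterating, we obtain $\cost(Q)\leq r(a')^r(\rho'+\pi(Q))$.

If $z_C\in Q$, we apply this bound to the at most two paths of $Q-z_C$ and use (\ref{eq:subadd}). In both cases the claim holds with $a=3r(b+1)(a')^r$. \qed

\paragraph{Proof of Lemma \ref{key}:} Apply Claim \ref{frames} with $j=0$, $P=V(G)$ and $\rho=\log d$. No path is poor, so every path in $G-X$ has cost at most $a\log d$, where $a=a(k,0,\epsilon)$. If $\cL$ is a $k$-linkage in $G-X$, then $\cost(V(\cL))\leq ka\log d$ by (\ref{eq:subadd}). Applying the definition of cost to $\cL$ itself gives an equivalent linkage with at most $ka\log d$ vertices. \qed

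\section{A Weaker Bound and Topological Minors}\label{sec:weak}

The following consequence of Lemma \ref{key} treats minors and topological minors together.

\begin{lemma}\label{weak}
For every $H$ and $0<\epsilon\leq1$ there is $C'=C'(\epsilon,H)$ with the following property. Every graph $G$ of treedepth at most $d$, where $d\geq2$, has an $\epsilon$-thin set $X$ such that if $G-X$ has an $H$-minor, then $G$ has an $H$-minor of order at most $C'\log d$. The same holds for topological $H$-minors.
\end{lemma}

\paragraph{Proof:} Take $X$ from Lemma \ref{key} with $k=16h^2$, and put $C'=C(k,\epsilon)$. Suppose $G-X$ contains a subdivision of a graph $F$ with at most $4h$ vertices. The vertices corresponding to $V(F)$, regarded as one-vertex paths, and the nonempty interiors of the paths corresponding to $E(F)$, form a $k$-linkage. Any equivalent linkage again spans a subdivision of $F$. So $G$ contains a subdivision of $F$ of order at most $C'\log d$. Taking $F=H$ settles the topological case.

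Given an $H$-minor in $G-X$, choose one edge between branch sets for each edge of $H$, and mark the at most $2h$ ends of these edges. In each branch set take a minimal tree containing its marked vertices. All leaves are marked, so these trees have at most $2h$ vertices of degree at least $3$ in total. The trees and the chosen edges thus form a subdivision of a graph $F$ which has at most $4h$ vertices and has an $H$-minor. The previous paragraph now applies. \qed

\bigskip

The next claim connects thin sets with edge deletion. It holds both for minors and for topological minors.

\begin{claim}\label{far}
Suppose every graph with no (topological) $H$-minor has $d(G)\leq c$. Let $G$ be an $n$-vertex graph which is $\epsilon$-far from having no (topological) $H$-minor, and let $\delta<\frac{\epsilon}{2(c+\epsilon+1)}$. Then $G$ has a spanning subgraph $G'$ such that for every $\delta$-thin set $X$, some outcome of $G'-X$ has a (topological) $H$-minor.
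\end{claim}

\paragraph{Proof:} Any $n$-vertex graph with at least $(c+\epsilon)n$ edges is $\epsilon$-far from having no (topological) $H$-minor. So $G$ has a spanning subgraph $G'$ which is still $\epsilon$-far and has at most $\lceil(c+\epsilon)n\rceil\leq(c+\epsilon+1)n$ edges. The expected number of edges of $G'$ meeting $X$ is at most $2\delta|E(G')|<\epsilon n$. For some outcome, deleting these edges therefore leaves a (topological) $H$-minor. Since $H$ has no isolated vertices, it avoids $X$. \qed

\paragraph{Proof of Theorem \ref{theotop}:} By \cite{Ma} there is $c=c(H)$ as in Claim \ref{far}. Take $G'$ from that claim with $\delta=\frac{\epsilon}{3(c+\epsilon+1)}$, and apply Lemma \ref{weak} to $G'$ with $\delta$ in place of $\epsilon$ and $d=n$. For some outcome $G'-X$ has a topological $H$-minor, so $G'$ has one of order at most $C'(\delta,H)\log n$. \qed

\section{Proof of Theorems \ref{theomain} and \ref{theothin}}\label{sec:main}

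The optimal constant comes from the following lemma, which holds for all values of its parameters. It may be viewed as a recursive version of the separator theorem of Plotkin, Rao and Smith \cite{PRS}, in which nothing is lost over the levels of the recursion.

\begin{lemma}\label{depth}
Let $R\geq2$ be an integer and let $G$ be an $n$-vertex graph with no $H$-minor of order at most $9hR$. Then $G$ has a $\frac{36\log n}{R}$-thin set $X$ such that
$$
\td(G-X)\leq(15hR)^4(1+\log n)\;.
$$
\end{lemma}

We deduce the two theorems before proving the lemma.

\paragraph{Proof of Theorem \ref{theothin}:} Put $R=\lceil\frac{40}{\epsilon}\log n\rceil$. Since $9hR\leq400\frac h\epsilon\log n$, we may assume that $G$ has no $H$-minor of order at most $9hR$. Lemma \ref{depth} gives a $0.9\epsilon$-thin set $X_1$ such that $G-X_1$ has treedepth at most $d=\lfloor(15hR)^4(1+\log n)\rfloor$. For each outcome of $X_1$, apply Lemma \ref{weak} to $G-X_1$ to get a $0.1\epsilon$-thin set $X_2$. Then $X=X_1\cup X_2$ is $\epsilon$-thin. If $G-X$ had an $H$-minor, then $G$ would have one of order at most
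$$
C'(0.1\epsilon,H)\log d=O_{\epsilon,H}(\log\log n)\;.
$$
For large $n$ this is less than $9hR$, a contradiction. \qed

\paragraph{Proof of Theorem \ref{theomain}:} Put $\delta=\epsilon/(7c(t))$. As $1\leq c(t)$ and $\epsilon\leq c(t)$, Claim \ref{far} applies with $H=K_t$, $c=c(t)$ and this $\delta$. Apply Theorem \ref{theothin} to the resulting graph $G'$, with $\delta$ in place of $\epsilon$. The claim rules out the second alternative, so $G'$ has a $K_t$-minor of order at most $400\binom t2\delta^{-1}\log n\leq1400\frac{c(t)t^2}{\epsilon}\log n$. \qed

\bigskip

To prove Lemma \ref{depth} we first show that, in the absence of a small minor, a few vertices are responsible for all the large balls. The idea of sampling a minor from a routing of low congestion is due to Biswal, Lee and Rao \cite{BLR}; see also Korhonen and Lokshtanov \cite{KL}.

\begin{claim}\label{hubs}
Let $G$ and $R$ be as in Lemma \ref{depth}. For every $D\geq1$ there is a set $Y$ of at most $(15hRD)^2$ vertices such that every connected subgraph of $G-Y$ of radius at most $R$ has at most $n/D$ vertices.
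\end{claim}

\paragraph{Proof:} Put $\kappa=n^2/(144h^2RD^2)$. If $\kappa<1$ then $n\leq(15hRD)^2$ and we take $Y=V(G)$. So assume $\kappa\geq1$. We assign paths, called {\em routes}, to pairs of distinct vertices. A vertex is {\em full} once it lies on at least $\kappa$ routes. As long as some pair without a route is joined by a path of length at most $2R$ containing no full vertex, we make this path its route. Let $Y$ be the set of full vertices at the end. Every route has at most $3R$ vertices, and every vertex lies on at most $\kappa+1\leq2\kappa$ routes. In particular,
$$
|Y|\leq3R\binom n2\Big/\kappa\leq216h^2R^2D^2\leq(15hRD)^2\;.
$$

Suppose some connected subgraph of $G-Y$ of radius at most $R$ has a vertex set $B$ of size $b>n/D$. Since the process stopped, every pair in $B$ has a route. Note that $b^2>144h^2R\kappa$, and so $b>12h$. Let $H^*$ be obtained from $H$ by replacing each edge with a path of length $3$. It has $3h$ edges and at most $4h$ vertices. Choose an injection $\phi:V(H^*)\to B$ uniformly at random, and for an edge $e$ of $H^*$ let $P_e$ be the route of the pair $\phi(e)$.

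Let $e,f$ be edges with no common end. Given $\phi(e)$, the pair $\phi(f)$ is uniform among $\binom{b-2}{2}\geq b^2/5$ pairs, and at most $3R\cdot2\kappa$ routes meet $P_e$. Hence
$$
\Pr[P_e\cap P_f\neq\emptyset]\leq\frac{30R\kappa}{b^2}<\frac{30}{144h^2}\;.
$$
There are at most $9h^2/2$ such pairs of edges, and $135<144$. So we can fix $\phi$ such that $P_e$ and $P_f$ are disjoint whenever $e$ and $f$ have no common end.

For $x\in V(H)$ let $B_x$ be the union of the routes $P_e$ over the edges $e$ of $H^*$ at $x$. These sets are connected and pairwise disjoint. For $xy\in E(H)$, the route of the middle edge of the corresponding path runs from $B_x$ to $B_y$. It avoids every other $B_z$ and the routes of all other middle edges. Take a subpath of it from $B_x$ to $B_y$ which is internally disjoint from both, and add its interior to $B_x$. Doing so for every edge of $H$ gives an $H$-minor of order at most $3h\cdot3R$, a contradiction. \qed

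\bigskip

We now cut the graph so that a vertex which is exposed to a deletion probability of order $(\log D)/R$ ends up in a piece that is $D$ times smaller. Doubly exponential scales are used for a similar purpose in \cite{Se,SS}, at the expense of a factor of $\log\log n$. We avoid this loss by growing balls only around the sets supplied by Claim \ref{hubs}.

\paragraph{Proof of Lemma \ref{depth}:} We use induction on $n$. Put $D_0=15hR$ and $D_i=D_0^{2^i}$. If $n<D_0$ take $X=\emptyset$. Otherwise let $s$ be the largest index with $D_s\leq n$. For $0\leq i\leq s$ let $Y_i$ be given by Claim \ref{hubs} with $D=D_i$, and put $Y_{s+1}=V(G)$. Then $|Y_i|\leq D_i^4$ for all $0\leq i\leq s+1$.

Put $G_0=G-Y_0$ and perform stages $i=0,\ldots,s$. At the start of stage $i$ we have an induced subgraph $G_i$ which avoids $Y_i$. Apply Claim \ref{carve} to $G_i$ and the set $Y_{i+1}\cap V(G_i)$, with $d=D_{i+1}^4=D_i^8$. Since $R\leq D_i$, the resulting set $X_i$ is $\frac{18\log D_i}{R}$-thin, given the earlier stages. Call the components of $G_i-X_i$ which meet $Y_{i+1}$ the {\em pieces} of stage $i$. Each has radius at most $R$ and avoids $Y_i$, so it has at most $n/D_i$ vertices. Let $G_{i+1}$ be the union of the other components. It avoids $Y_{i+1}$, and in particular $G_{s+1}$ is empty.

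Finally, apply the induction hypothesis to every piece, and let $X$ be the union of the resulting sets and of $X_0,\ldots,X_s$. Every component of $G-X-Y_0$ lies in a piece, and every piece has at most $n/2$ vertices. Therefore
$$
\td(G-X)\leq|Y_0|+D_0^4\big(1+\log(n/2)\big)\leq D_0^4(1+\log n)\;.
$$

Vertices of $Y_0$ are never in $X$. Fix $v\notin Y_0$, and let $I$ be the last stage with $v\in V(G_I)$. Then
$$
\Pr\Big[v\in\bigcup_iX_i\Big]\leq\sum_{i=0}^s\Pr[I\geq i]\,\frac{18\log D_i}{R}=\frac{18}{R}\,\mathbb{E}\Big[\sum_{i\leq I}\log D_i\Big]\leq\frac{36}{R}\,\mathbb{E}[\log D_I]\;.
$$
Given all the stages, $v$ lies either in $X_I$ or in a piece with at most $n/D_I$ vertices. Since $D_I\leq n$, in both cases the probability that $v$ is deleted in the inductive step is at most $\frac{36}{R}\log(n/D_I)$. Taking expectations and adding the two estimates gives $\Pr[v\in X]\leq\frac{36}{R}\log n$. \qed

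\section{Proof of Theorem \ref{theolower}}\label{sec:lower}

We stretch the edges of a sparse random graph. Put $\mu=\binom{t-1}{2}$.

\begin{claim}\label{base}
For all large $N$ there is an $N$-vertex graph $G_0$ with at most $51N$ edges such that every $K_t$-minor in $G_0$ has order greater than $\frac{\mu}{20}\log N$, and at least $N/2$ edges must be deleted to make $G_0$ $K_t$-minor free.
\end{claim}

\paragraph{Proof:} With high probability $G(N,100/N)$ has at most $51N$ edges. Two fixed disjoint sets of size at least $N/4$ are joined by fewer than $N$ edges with probability at most $e^{-2N}$, by Chernoff's bound. As there are at most $3^N$ choices of two such sets, with high probability this happens for none of them. The expected number of connected subgraphs with $s$ vertices and $s-1+\mu$ edges is at most
$$
\binom Ns s^{s-2}s^{2\mu}\Big(\frac{100}{N}\Big)^{s-1+\mu}\leq(100e)^s(100s^2)^{\mu}N^{1-\mu}\;.
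$$
Since $\log(100e)<9$, the sum of this over $s\leq\frac\mu{20}\log N$ is $O(N^{1-\mu/2})=o(N)$. Fix an outcome with the first two properties and with $o(N)$ such subgraphs, and delete an edge from each of them to get $G_0$.

A $K_t$-minor of order $s$ spans a connected subgraph with $s-t+\binom t2=s-1+\mu$ edges, which proves the first assertion. By the separator theorem of Alon, Seymour and Thomas \cite{AST}, the vertices of a $K_t$-minor free graph on $N$ vertices can be partitioned into sets $A,B,S$ with $|S|\leq t^{3/2}\sqrt N$, $|A|,|B|\leq2N/3$ and no edge between $A$ and $B$. For large $N$ we have $|A|,|B|\geq N/4$, so $G_0$ has at least $N-o(N)$ edges between them. This proves the second assertion. \qed

\paragraph{Proof of Theorem \ref{theolower}:} Let $q=1$ for the first item, and $q=\max\{1,\lfloor t/4\rfloor\}$ for the second. Put $\ell=\lfloor q/(1000\epsilon)\rfloor\geq q$. Obtain $G$ from $G_0$ by replacing each edge $uv$ with the following graph $J$. Take disjoint sets $L_1,\ldots,L_\ell$ of $q$ new vertices each, and join consecutive sets completely. Join $u$ to each vertex of $L_1$, and $v$ to each vertex of $L_\ell$, by $q$ paths of length $2$ through new vertices. The edges of $J$ split into $q^2$ paths from $u$ to $v$, so at least $q^2N/2$ edges must be deleted to make $G$ $K_t$-minor free. On the other hand,
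$$
n\leq N+51N(q\ell+2q^2)\leq154q\ell N\qquad\mbox{and}\qquad|E(G)|\leq51Nq^2(\ell+3)\leq204q^2\ell N\;.
$$
So $\epsilon n\leq q^2N/2$, and if $q=1$ then $2\epsilon|E(G)|<N/2$. This gives the first assertion of each item.

Let $M$ be a minimal subgraph of $G$ with a $K_t$-minor; it is $2$-connected. We claim that if $M$ contains a new vertex of some $J$, then $M\cap J$ is a single path from $u$ to $v$. For $q=1$ this is clear, as $J$ is a path. If $q\geq2$ then $t\geq8$, and $J+uv$ has treewidth at most $2q+1<t-1$, so it has no $K_t$-minor. Hence $M\not\subseteq J$, and by $2$-connectivity $M\cap J$ contains a path from $u$ to $v$. A $3$-connected minor of a $2$-sum is a minor of one of the two summands. So replacing $M\cap J$ by the edge $uv$, or equivalently by this path, preserves a $K_t$-minor. The claim follows by minimality.

Thus $M$ arises from a subgraph $M_0$ of $G_0$ by subdividing each edge at least $\ell$ times. The graph $M_0$ has a $K_t$-minor and minimum degree at least $2$, so
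$$
|V(M)|\geq\ell|E(M_0)|\geq\ell|V(M_0)|>\frac{\ell\mu}{20}\log N=\Omega\Big(\frac{qt^2}{\epsilon}\log n\Big)\;,
$$
where we used that $\log n\leq2\log N$ for large $N$. \qed

\section{Concluding Remarks and Open Problems}\label{sec:concluding}

\begin{itemize}

\item As in \cite{SS,Mo}, our bounds for minors require $n$ to be large in terms of $\epsilon$ and $t$. We do not know whether the bound $O_t(\frac1\epsilon\log n)$ remains valid when, say, $\epsilon=n^{-0.1}$. Lemma \ref{depth} has no such restriction. The obstacle is the constant in Lemma \ref{key}, which for fixed $k$ is exponential in a power of $1/\epsilon$.

\item Theorem \ref{theotop} has the correct dependence on $n$, but its constant is presumably far from optimal. Does Theorem \ref{theothin} hold for topological minors, with another absolute constant in place of $400$? This would follow if the bound in Lemma \ref{key} could be replaced by $O(\frac k\epsilon\log d)+O_{k,\epsilon}(1)$.

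\item The graphs in Theorem \ref{theolower} are far from being $K_t$-minor free, but they do not in general satisfy $d(G)\geq c(t)+\epsilon$. Under that stronger hypothesis, the best dependence on $\epsilon$ and $t$ is still unknown.

\end{itemize}

\end{document}
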